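\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\gC}{\mathfrak C}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{Periodic Jacobi operator with finitely supported perturbations:
the inverse resonance problem via continued fractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Iantchenko and Korotyaev that finitely
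supported perturbations of a periodic Jacobi operator on $\Z$ are parametrized
by the transmission coefficient and the Jost function. One positivity lemma and
a continued fraction replace the Gel'fand--Levitan--Marchenko theory. The
original description of the range needs corrections; we make them and show that
they cannot be avoided. The background may have closed gaps.
\end{abstract}

\section{Introduction.}

Let $H^0$ and $H=H^0+V$ be the Jacobi operators on $\ell^2(\Z)$ acting by
\[
(H^0y)_n=a^0_{n-1}y_{n-1}+b^0_ny_n+a^0_ny_{n+1},\qquad
(Hy)_n=a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}.
\]
The sequences $a_n^0>0$, $b_n^0\in\R$ have period $q\ge2$, and
$a_1^0\cdots a_q^0=1$. For a fixed $p\ge1$ we assume that
\begin{equation}\label{supp}
a_n=a_n^0+u_n>0,\quad b_n=b_n^0+v_n\in\R,\qquad
u_n=v_n=0\ \text{ for } n\notin[0,p].
\end{equation}
Among such perturbations $V=(u,v)$ we single out the classes
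\[
\cV_{2p}=\{v_0\ne0,\ u_p\ne0\},\qquad
\cV_{2p-1}=\{v_0\ne0,\ u_p=0,\ v_p\ne0\}.
\]

For a constant background, inverse resonance problems were studied on the
half-lattice in \cite{BNW}, \cite{DS}, \cite{KL}, and on $\Z$ by Korotyaev
\cite{K}. For a periodic background on the half-lattice see \cite{IK2} and the
work of Kozhan \cite{Ko}, who classified the $m$-functions of finite range
perturbations of finite gap operators.

The periodic problem on $\Z$ was treated by Iantchenko and Korotyaev \cite{IK}.
Their argument, the only one known to us, rests on the direct theory of
\cite{IK1} and on the inverse scattering theorem of Khanmamedov \cite{Kh} and
Egorova, Michor and Teschl \cite{EMT}. It therefore involves the quasi-momentum
map, transformation operators, the solvability of two
Gel'fand--Levitan--Marchenko equations, and the agreement of the operators
obtained from them. The proof below uses only basic Floquet theory, Cauchy's
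formula and the Herglotz representation.

We now fix the notation. Let $\vt_n,\vp_n$ solve $H^0y=\la y$ with
$\vt_0=\vp_1=1$, $\vt_1=\vp_0=0$, and put $\Delta=(\vp_{q+1}+\vt_q)/2$,
$\phi=(\vp_{q+1}-\vt_q)/2$. The spectrum $\sigma(H^0)=\{\Delta^2\le1\}$ is the
union of the bands $[\la_{j-1}^+,\la_j^-]$, $1\le j\le q$. The finite gaps
$\gamma_j=(\la_j^-,\la_j^+)$ may be empty (closed). Let $\Lambda$ be the
two-sheeted Riemann surface of
\[
Y=2i\Omega,\qquad \Omega^2=1-\Delta^2,
\]
where $Y/\la^q\to-1$ at infinity on the physical sheet
$\Lambda_1=\C\setminus\sigma(H^0)$. Denote by $\cK$ the field of rational
functions of $\la$ and $Y$ with real coefficients, and by $F\mapsto F^*$ its
automorphism $Y\mapsto-Y$. Unless stated otherwise, $F\in\cK$ is evaluated on
$\Lambda_1$; its values on the second sheet are those of $F^*$. We have
$F(\bar\la)=\overline{F(\la)}$, and $F^*=\overline F$ on the bands. We write
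$F\sim G$ if $F/G=1+O(\la^{-1})$ as $\la\to\infty$, and $F\asymp G$ if
$F\sim cG$ for a constant $c\neq0$.

The Weyl functions and the Bloch solutions of $H^0$ are
\[
m_\pm=\frac{\phi\pm Y/2}{\vp_q},\qquad \psi_n^\pm=\vt_n+m_\pm\vp_n .
\]
Here $\vp_q=a_0^0\prod_{j=1}^{q-1}(\la-\mu_j)$ with
$\mu_j\in[\la_j^-,\la_j^+]$. Write $\vp_q=a_0^0D^+D^-$, where $D^-$ is the
product of $\la-\mu_j$ over the poles of $m_-$ in $\Lambda_1$. The Jost
solution $f^+$ of $Hy=\la y$ equals $\psi_n^+$ for $n>p$. For $n\le0$ it has
the form $\alpha\psi_n^++\beta\psi_n^-$, and $1/\alpha$ is the transmission
coefficient. The scattering data are $\hat w=Y\alpha$ and the Jost function
$f_0^+$. Put $A_p=a_0^0\cdots a_p^0$.

\begin{definition}\label{def}
The class $\gC_\nu$ consists of the pairs
\begin{equation}\label{form}
w=Y(1+A)-J,\qquad f=P_1+m_+P_2,
\end{equation}
where $A,J,P_1,P_2$ are real polynomials of degrees
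$\nu-1$, $\nu+q-1$, $\nu-2$, $\nu-1$, such that
\begin{equation}\label{asy}
f\sim c_1A_p,\quad f^*\sim-\frac{c_2}{A_p}\la^\nu,\quad
w\sim-c_1A_p\la^q,\quad w^*\sim-\frac{v_0c_2}{A_p}\la^{\nu+q-1}
\end{equation}
for some real $c_1>0$, $c_2\ne0$, $v_0\ne0$, and such that the following holds
with $s=Yf-w$.
\begin{enumerate}
\item[1)] The zeros of $w$ in $\Lambda_1$ are real and simple.
\item[2)] The polynomial $\cF=ww^*$ has an even number of zeros in each
$[\la_j^-,\la_j^+]$, $1\le j<q$, and at most a simple zero at each end of a
nonempty gap.
\item[3)] At each zero of $w$ in $\Lambda_1$ the meromorphic function
$\eta=-D^-Y/(D^+sw')$ has a finite positive value.
\item[4)] If $\mu_j\in\{\la_j^-,\la_j^+\}$, then $s(\mu_j)=w(\mu_j)$.
\item[5)] If $\mu_j\in\gamma_j$, then $s$ vanishes at the point of $\Lambda$
over $\mu_j$ where $m_-$ has a pole.
\item[6)] $ww^*=4\Omega^2+ss^*$.
\end{enumerate}
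\end{definition}

The next statement is the main theorem of \cite{IK} (Theorem 1.2 there), with
the description of the range corrected.

\begin{theorem}\label{main}
Let $\nu\in\{2p-1,2p\}$ and $\nu\ge2$, that is, $\kappa=\nu+2q-1\ge2q+1$. Then
$V\mapsto(\hat w,f_0^+)$ is a bijection of $\cV_\nu$ onto $\gC_\nu$. The
coefficients $a_n,b_n$, $0\le n\le p$, are recovered from $(w,f)\in\gC_\nu$ by
\begin{equation}\label{alg}
\begin{gathered}
h_0=b_0^0+a_0^0\Bigl(m_-+\frac{w}{\vp_qf}\Bigr),\\
b_n=\lim_{\la\to\infty}h_n,\qquad
a_n^2=\lim_{\la\to\infty}\la(h_n-b_n),\qquad
h_{n+1}=\la-\frac{a_n^2}{h_n-b_n}.
\end{gathered}
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
With the class exactly as printed in \cite[Definition 2]{IK} the theorem is
false. Definition \ref{def} differs from it in three respects.
\begin{enumerate}
\item[(a)] Two constants are corrected. In \cite{IK} the leading coefficient
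of $w$ is printed as $A_p/c_1$, and $s$ as $Yf/a_0^0-w$.
\item[(b)] In \cite{IK} the zeros of $w$ in $\Lambda_1$ must be simple zeros of
$\cF$, and not only of $w$. Some $V\in\cV_\nu$ violate this (Example 1 in
Section \ref{s-ex}), so we drop the restriction.
\item[(c)] Conditions 5) and 6) are added. The first is the counterpart of 4)
inside a gap. The second is the unitarity of the scattering matrix, which the
proof of surjectivity in \cite{IK} uses without assuming it. If either is
omitted, the mapping need not be onto (Example 2).
\end{enumerate}
All scattering data satisfy 5) and 6), so these conditions remove only pairs
that come from no perturbation. No restriction is added on $H^0$ or $V$, and
all three parts of the problem (uniqueness, reconstruction, characterization)
are proved.

\medskip
The function $h_0$ is, up to an affine change, the Weyl function of the right
half of $H$. Recovering a Jacobi matrix from such a function by a continued
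fraction goes back to Stieltjes; see \cite{GS}. The closest work in method is
\cite{Ko}, where this recursion is used on the Riemann surface for half-line
operators. Here we must also derive the sign of $\Im h_0$ from scattering data
on $\Z$ (Lemma \ref{pos}), and identify the tail of the fraction with the given
$H^0$ (by means of Lemma \ref{basis}). The function $G_t$ in Lemma \ref{pos} is
a quadratic form of the classical $2\times2$ Weyl matrix. Its expression
through the reflection coefficient and the resulting sign on the bands are
standard in scattering theory; compare \cite[Corollary 3.5]{BB}.

\medskip
\noindent{\bf Plan of the paper.}
Section \ref{s-prel} contains the facts about $H^0$ and the direct problem.
In Section \ref{s-char} we translate conditions 1)--6) into properties of a
Weyl function. Theorem \ref{main} is proved in Section \ref{s-proof}. The
examples in Section \ref{s-ex} serve only to justify the Remark.

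\section{Preliminaries.}\label{s-prel}

\subsection{Functions on the Riemann surface $\Lambda$.}

Besides the description of $\sigma(H^0)$ and $\vp_q$ given above, we use two
textbook facts about $H^0$; see \cite[Chapters 2 and 7]{T}.
\begin{enumerate}
\item[(F1)] The polynomial $Y^2=4(\phi^2+\vp_q\vt_{q+1})$ has simple zeros at
the ends of the nonempty gaps (the two infinite gaps included), double zeros at
the closed gaps, and no other zeros.
\item[(F2)] The ratios $\psi^+_{n+1}/\psi_n^+$ and $\psi_n^-/\psi_{n+1}^-$ are
$-a_n^0$ times half-line Weyl functions. In particular, they have negative
imaginary part in $\C_+$ and are $\sim a_n^0/\la$.
\end{enumerate}
Thus $m_+\sim a_0^0/\la$, $m_-\sim\la/a_0^0$, $\Im m_->0$ in $\C_+$, and
\begin{equation}\label{mm}
\vp_q(m_+-m_-)=Y,\qquad \vp_q(m_++m_-)=2\phi,\qquad \vp_qm_+m_-=-\vt_{q+1}.
\end{equation}
If $\mu_j=\la_j^\pm$, then (F1) gives $\phi(\mu_j)=0$, and also
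$\vt_{q+1}(\mu_j)=0$ when the gap is closed. If $\mu_j\in\gamma_j$, then
$Y=\pm2\phi\ne0$ at the two points over $\mu_j$. At each of them exactly one of
$m_\pm$ has a pole, and it is simple. Hence the vectors $D^\pm\cdot(1,m_\pm)$
are analytic and nowhere zero in $\Lambda_1$.

Let $\cM=\R[\la]+m_+\R[\la]$.

\begin{lemma}\label{basis}
If $F\in\cM$, $F=O(\la^{-n})$ and $F^*=O(\la^n)$, then $F=k\psi_n^+$ with
$k\in\R$.
\end{lemma}

\begin{proof}
The real span of $\{\psi_j^+\}_{j\in\Z}$ contains $1$ and $m_+$, and it is
invariant under multiplication by $\la$ because $H^0\psi^+=\la\psi^+$. So a
nonzero $F\in\cM$ is a sum $\sum_{j=l}^rk_j\psi_j^+$ with $k_lk_r\ne0$. By
(F2), $\psi_j^\pm\asymp\la^{\mp j}$. Hence $F\asymp\la^{-l}$ and
$F^*\asymp\la^r$, which forces $n\le l\le r\le n$.
\end{proof}

Let $\cN$ be the set of $h\in\cK$ such that $h\ne h^*$, $h=O(1)$ at infinity,
and $\Im h\le0$ in $\C_+$. The following step of the continued fraction
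algorithm is classical.

\begin{lemma}\label{cf}
Every $h\in\cN$ has the form $h=b+a^2/(\la-\tilde h)$ with $b\in\R$, $a>0$,
$\tilde h\in\cN$. Conversely, every function of this form belongs to $\cN$.
\end{lemma}

\begin{proof}
By the Herglotz representation \cite[Appendix B]{T},
$h=b+\int(\la-x)^{-1}d\tau(x)$, where $\tau\neq0$ is a finite positive measure
with compact support. Put $a^2=\tau(\R)$ and $\tilde h=\la-a^2/(h-b)$. Then
$\tilde h=O(1)$ and $\tilde h\ne\tilde h^*$. The Cauchy--Schwarz inequality
gives $|h-b|^2\le-a^2\Im h/\Im\la$ in $\C_+$, which means $\Im\tilde h\le0$.
The converse is clear.
\end{proof}

Finally, suppose that $f_n\in\cK$ and $a_n>0$, $n\ge0$, satisfy
\begin{equation}\label{wr}
f_n\asymp\la^{-n},\qquad
a_n(f_{n+1}f_n^*-f_{n+1}^*f_n)=a_0^0(m_+-m_-).
\end{equation}
Division by $a_nf_nf_{n+1}$ gives
$f_n^*/f_n-f_{n+1}^*/f_{n+1}=O(\la^{2n+2})$. Summing, we get
\begin{equation}\label{tel}
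f_n^*/f_n=f_0^*/f_0+O(\la^{2n}),\qquad n\ge0.
\end{equation}

\subsection{The direct scattering problem.}

\begin{lemma}\label{direct}
Let $V$ satisfy \eqref{supp}. Put $c_1=(a_0\cdots a_p)^{-1}$ and
\[
f=f_0^+,\qquad g=(a_0f_1^++v_0f_0^+)/a_0^0,\qquad h_n=b_n+a_nf_{n+1}^+/f_n^+ .
\]
Then $f,g\in\cM$, $h_n\in\cN$, and
\begin{gather}
\hat w=\vp_q(g-m_-f),\qquad gf^*-g^*f=m_+-m_-,\label{d1}\\
h_0=b_0^0+a_0^0\,g/f,\qquad h_n=b_n+a_n^2/(\la-h_{n+1}).\label{d2}
\end{gather}
Moreover, $f\sim c_1A_p$ and
\begin{equation}\label{d3}
f^*\sim-\frac{c_1}{A_p}
\begin{cases}
u_p(a_p+a_p^0)\la^{2p}&\text{if }u_p\ne0,\\
(a_p^0)^2v_p\la^{2p-1}&\text{if }u_p=0\ne v_p,
\end{cases}
\qquad f^*=O(\la^{2p-2})\ \text{ otherwise}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_n=f_n^+$. Solving $Hy=\la y$ downwards from $n>p$ shows that
$f_n\in\cM$. The Wronskian of the solutions $f_n$ and $f_n^*$ is constant, and
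for $n>p$ it is that of $\psi^+$ and $\psi^-$. This is the identity in
\eqref{wr}; in particular $f_n\neq0$ in $\cK$ and $h_n\ne h_n^*$. At $n=0$ it
is the second identity in \eqref{d1}. By the equation $Hy=\la y$ at $n=0$, the
unperturbed solution $\alpha\psi^++\beta\psi^-$ takes the value $g$ at $n=1$.
So $f=\alpha+\beta$ and $g=\alpha m_++\beta m_-$, whence the first identity.

Formulas \eqref{d2} restate the definition of $g$ and the equation $Hy=\la y$.
By (F2), $h_n\in\cN$ for $n>p$, and then for all $n$ by Lemma \ref{cf}. Hence
$f_{n+1}/f_n=a_n/(\la-h_{n+1})\sim a_n/\la$. As $f_{p+1}\sim A_p\la^{-p-1}$,
we get $f\sim c_1A_p$ and $f_n\asymp\la^{-n}$. Now \eqref{tel} gives
\[
f^*=(f_0/f_{p-1})f_{p-1}^*+O(\la^{2p-2}),\qquad
f_0/f_{p-1}\sim c_1a_{p-1}a_p\la^{p-1}.
\]
The equations at $n=p+1$ and $n=p$ yield $a_pf_p=a_p^0\psi_p^+$ and
\begin{equation}\label{last}
a_{p-1}a_pf_{p-1}=a_{p-1}^0a_p^0\psi_{p-1}^+-a_p^0v_p\psi_p^+
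-u_p(a_p+a_p^0)\psi_{p+1}^+ .
\end{equation}
Apply $*$ and use $\psi_n^-\sim\la^n/(a_0^0\cdots a_{n-1}^0)$ to obtain
\eqref{d3}.
\end{proof}

\section{Inverse resonance problem.}

\subsection{Properties of the scattering data.}\label{s-char}

In this subsection $(w,f)$ is any pair of the form \eqref{form}, with $f\ne0$
and real polynomials of arbitrary degrees. Guided by \eqref{d1}, we define
$g=w/\vp_q+m_-f$ and $M=g/f$. Then
\begin{equation}\label{ws}
w=\vp_q(g-m_-f),\qquad s=\vp_q(m_+f-g).
\end{equation}

\begin{lemma}\label{algebra}
Conditions 4) and 5) together are equivalent to $g\in\cM$. Condition 6)
implies 2) and is equivalent to
\begin{equation}\label{W}
gf^*-g^*f=m_+-m_-.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mm}, $g=R/\vp_q+m_+Q_2$ with the polynomials
\[
Q_2=2(1+A)-P_1,\qquad R=2\phi(P_1-1-A)-J-\vt_{q+1}P_2 .
\]
So $g\in\cM$ if and only if $R(\mu_j)=0$ for all $j$. Let $\mu_j\in\gamma_j$.
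At the point named in 5) the functions $m_+$ and $f$ are finite, so
$s=-R(\mu_j)$ there by \eqref{ws}. Let $\mu_j=\la_j^\pm$. As $\la\to\mu_j$, we
have $\vp_qm_+\to0$ and $\vp_qf\to0$, while $\phi/\vp_q$ stays bounded. Hence
$s-w=2\phi f-2\vp_qg\to-2R(\mu_j)$. This proves the first assertion.

Next, \eqref{ws} gives $ww^*-ss^*=-Y\vp_q(gf^*-g^*f)$. Since
$4\Omega^2=-Y\vp_q(m_+-m_-)$, condition 6) is equivalent to \eqref{W}. It
implies $\cF\ge4(1-\Delta^2)>0$ inside the bands. So $\cF$ has the same sign on
both sides of $[\la_j^-,\la_j^+]$, and by (F1) it vanishes at most to first
order at an end of a nonempty gap. This is 2).
\end{proof}

The next lemma is the main step. It serves both the direct and the inverse
problem.

\begin{lemma}\label{pos}
Let $g\in\cM$, let \eqref{W} hold, and let $M=O(1)$ at infinity. Then 1) and 3)
together are equivalent to $M\in\cN$.
\end{lemma}

\begin{proof}
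By \eqref{W}, $M\ne M^*$, so only the sign of $\Im M$ is in question. For
$t\in\R$ put
\begin{equation}\label{G1}
G_t=\frac{(M+t)(m_-+t)}{M-m_-}
=a_0^0\,\frac{D^+(g+tf)\cdot D^-(m_-+t)}{w}.
\end{equation}
This function is bounded at infinity. If $g=Q_1+m_+Q_2$, then \eqref{W} says
that $P_1Q_2-P_2Q_1=1$. So the vector $D^+\cdot(f,g)$, like
$D^\pm\cdot(1,m_\pm)$, is analytic and nowhere zero in $\Lambda_1$. Therefore
the last numerator in \eqref{G1} is analytic in $\Lambda_1$, and at a given
point it vanishes for at most two values of $t$.

From \eqref{ws} we have $Y(g+tf)=w(m_++t)+s(m_-+t)$. Hence
\begin{equation}\label{G2}
G_t=G_t^0\Bigl(1+\frac sw\,\frac{m_-+t}{m_++t}\Bigr),\qquad
G_t^0=\frac{(m_++t)(m_-+t)}{m_+-m_-}=\frac{\vp_qt^2+2\phi t-\vt_{q+1}}{Y}.
\end{equation}
Here $G_t^0$ is analytic in $\Lambda_1$ and
$G_t-G_t^0=\vp_qs(m_-+t)^2/(Yw)$. So at a simple zero $\rho\in\Lambda_1$ of $w$,
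\begin{equation}\label{res}
\Res_\rho G_t=-\lim_{\la\to\rho}\frac{a_0^0}{\eta}
\Bigl(\frac{D^-(m_-+t)}{w'}\Bigr)^2 .
\end{equation}

Suppose that $M\in\cN$. Then $-1/G_t=(M+t)^{-1}-(m_-+t)^{-1}$ has positive
imaginary part in $\C_+$, and so does $G_t$. Thus the poles of $G_t$ in
$\Lambda_1$ are real and simple, with negative residues. Given a zero
$\rho\in\Lambda_1$ of $w$, choose $t$ so that the last numerator in \eqref{G1}
is nonzero at $\rho$. Then $\rho$ is a real simple zero, and \eqref{res} gives
$0<\eta(\rho)<\infty$.

Conversely, assume 1) and 3). By \eqref{G1} and \eqref{res}, the poles of $G_t$
in $\Lambda_1$ are real and simple, with negative residues. On the upper rim of
a band, away from its ends, $m_+=\overline{m_-}$ and $\Im m_->0$, so $G_t^0$ is
a positive multiple of $i$. Also $|s/w|\le1$ there, by 6). Thus \eqref{G2}
gives
\[
\Im G_t(x+i0)\ge0,\qquad |G_t(x+i0)|\le2|G_t^0(x+i0)|.
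\]
By the last expression in \eqref{G2}, $G_t^0$ is bounded near a closed gap and
is $O(|\la-E|^{-1/2})$ near an end $E$ of a nonempty gap. Since $G_t$ is
meromorphic on $\Lambda$, it obeys the same bounds in full neighbourhoods of
these points, and it has no poles inside the bands. We may therefore shrink the
contour in Cauchy's formula onto $\sigma(H^0)$:
\[
G_t(\la)=G_t(\infty)+\sum_\rho\frac{\Res_\rho G_t}{\la-\rho}
+\frac1\pi\int_{\sigma(H^0)}\frac{\Im G_t(x+i0)}{x-\la}\,dx .
\]
As $G_t(\infty)$ is real, $\Im G_t\ge0$ in $\C_+$ for \emph{every} real $t$.

Suppose that $\Im M(\la)>0$ at some $\la\in\C_+$. Recall that $\Im m_-(\la)>0$,
and note that $M(\la)\ne m_-(\la)$ by 1). As $t$ runs over $\R$, the sum
$\arg(M(\la)+t)+\arg(m_-(\la)+t)$ takes all values in $(0,2\pi)$. By
\eqref{G1}, $G_t(\la)$ cannot then stay in a half-plane. This contradiction
shows that $\Im M\le0$ in $\C_+$ off the poles of $M$, which in turn excludes
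poles in $\C_+$.
\end{proof}

We also note a consequence of \eqref{W}. If $f\asymp1$ and $f^*\asymp\la^\nu$
with $\nu\ge2$, then $M-M^*=(m_+-m_-)/(ff^*)=O(\la^{-1})$. Hence
$w^*/(\vp_qf^*)=M^*-m_+=M+O(\la^{-1})$, and for any real $v_0\ne0$
\begin{equation}\label{v0}
w^*\sim v_0\la^{q-1}f^*\quad\Longleftrightarrow\quad a_0^0M(\infty)=v_0 .
\end{equation}

\subsection{Proof of Theorem \ref{main}.}\label{s-proof}

{\bf The data belong to $\gC_\nu$.}
Let $V\in\cV_\nu$ and $(w,f)=(\hat w,f_0^+)$. By Lemma \ref{direct} and
\eqref{mm}, the pair has the form \eqref{form}, and the two definitions of $g$
agree. The same lemma gives $g\in\cM$, \eqref{W}, $M\in\cN$ and
$a_0^0M(\infty)=v_0$. So 1)--6) hold by Lemmas \ref{algebra} and \ref{pos}.

The asymptotics \eqref{asy} of $f$ and $f^*$ are in Lemma \ref{direct}. Those
of $w$ and $w^*$ follow from $w=\vp_qf(M-m_-)$ and \eqref{v0}. The degrees are
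then read off from
\[
1+A=\frac{w-w^*}{2Y},\quad J=-\frac{w+w^*}2,\quad
P_2=\frac{f-f^*}{m_+-m_-},\quad P_1=f-m_+P_2 .
\]
For $\nu=2$ the last formula shows only that $P_1$ is constant. It is nonzero
because $P_1Q_2-P_2Q_1=1$ and $\deg P_2=1$.

\medskip\noindent
{\bf Uniqueness and reconstruction.}
Since each $h_n$ is bounded at infinity, \eqref{d1} and \eqref{d2} give
\eqref{alg}. In particular, the data determine $V$.

\medskip\noindent
{\bf Surjection.}
Let $(w,f)\in\gC_\nu$. By Lemma \ref{algebra}, $g\in\cM$ and \eqref{W} holds.
By \eqref{v0}, $a_0^0M(\infty)=v_0$. So $h_0=b_0^0+a_0^0M\in\cN$ by Lemma
\ref{pos}. Repeated use of Lemma \ref{cf} produces $a_n>0$, $b_n\in\R$ and
$h_n\in\cN$ with
\[
h_n=b_n+\frac{a_n^2}{\la-h_{n+1}},\quad n\ge0,\qquad b_0=b_0^0+v_0 .
\]
Define $f_0=f$ and $f_{n+1}=(h_n-b_n)f_n/a_n$. Then $\la^nf_n$ has a positive
limit at infinity, and
\begin{equation}\label{rec}
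a_0f_1+v_0f_0=a_0^0g,\qquad
a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1}=\la f_n,\quad n\ge1.
\end{equation}
Hence all $f_n$ lie in $\cM$, and \eqref{wr} follows from \eqref{W} and the
constancy of the Wronskian. Since $f_0^*/f_0=O(\la^{2p})$, estimate \eqref{tel}
gives $f_n^*=O(\la^n)$ for $n\ge p$. By Lemma \ref{basis},
\[
f_n=k_n\psi_n^+,\qquad k_n>0,\qquad n\ge p .
\]
Let $n>p$. Insert this into \eqref{rec} and compare with
$H^0\psi^+=\la\psi^+$. The $\psi_j^+$ have different orders at infinity, so
they are linearly independent over $\R$. Therefore $b_n=b_n^0$ and
$a_nk_{n+1}=a_n^0k_n$. On the other hand, \eqref{wr} gives
$a_nk_nk_{n+1}=a_n^0$. Thus $k_n=1$, and then $a_n=a_n^0$, for all $n>p$.

Put $a_n=a_n^0$, $b_n=b_n^0$ for $n<0$. We obtain a perturbation $V$ satisfying
\eqref{supp}, whose Jost solution equals $f_n$ for $n\ge0$. So $f_0^+=f$, and
$\hat w=w$ by \eqref{d1}, \eqref{ws} and \eqref{rec}. Finally, $v_0\ne0$, and
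comparison of $f^*\asymp\la^\nu$ with \eqref{d3} shows that $V\in\cV_\nu$.
\qed

\subsection{Examples.}\label{s-ex}

In both examples $p=1$ and $\nu=2$.

\medskip\noindent
{\bf Example 1: $\cF$ may have a multiple zero at a bound state.}
Take any $H^0$ and any positive $a_1\ne a_1^0$. Then
$h_1=b_1+a_1^2\psi_2^+/(a_1^0\psi_1^+)$. By (F2), at a large real point $\rho$
we have $0<m_+<m_-$ and $h_1<h_1^*$, whatever $b_1$ is. Choose $b_1$ so that
$\rho-h_1(\rho)=h_1^*(\rho)-\rho=:d>0$, and define $a_0>0$, $v_0>0$ by
$v_0\pm a_0^2/d=a_0^0m_\mp(\rho)$. By \eqref{d2}, $M=m_-$ and $M^*=m_+$ at
$\rho$. So $V\in\cV_2$ and $\hat w(\rho)=\hat w^*(\rho)=0$.

\medskip\noindent
{\bf Example 2: neither 5) nor 6) can be omitted.}
Let $q=2$ and $\mu_1\in\gamma_1$; for instance, $b_n^0=0$, $a_1^0=2$,
$a_2^0=1/2$. Condition 4) is then void. Take $u_0=v_1=0$ and $v_0=1$. As
$u_1\to0$, the function $\hat w$ tends to $Y+\la-\mu_1$. This limit has no
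zeros on $\sigma(H^0)\cup\{\mu_1\}$ and no zero in $\Lambda_1$ in common with
its image under $*$. Fix a small $u_1\ne0$ for which $\hat w$ has the same
properties, and let $f=f_0^+$. By \eqref{last}, $f$ is a real linear
combination of $1$ and $\psi_2^+=\Delta+Y/2$. So the pairs
\[
(\hat w+\varepsilon\vp_2,\ f),\qquad(\hat w+\varepsilon f,\ f),\qquad
\varepsilon\in\R\setminus\{0\},
\]
have the form, the degrees and the asymptotics required in Definition
\ref{def}. For small $\varepsilon$, Rouch\'e's theorem and the symmetry in $\R$
keep the zeros in $\Lambda_1$ real and simple. By continuity, $\eta>0$ and
$w^*\ne0$ at these zeros, and $\cF>0$ on $\sigma(H^0)$. Thus both pairs satisfy
1)--4), as well as the restriction in part (b) of the Remark.

For the first pair $g$ is replaced by $g+\varepsilon\in\cM$, and the left side
of \eqref{W} changes by $\varepsilon(f^*-f)\ne0$. So 5) holds and 6) fails. For
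the second pair $g$ is replaced by $g+\varepsilon f/\vp_2$. This preserves
\eqref{W}, but the new function is not in $\cM$, since $P_1$ is a nonzero
constant. So 6) holds and 5) fails. By Theorem \ref{main}, neither pair comes
from a perturbation in $\cV_2$.

\end{document}
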